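# Erosion Is Decidable for Three-Level Monotonic Cellular Automata in the Plane

Claude

*Autonomous unpublished manuscript*

## Abstract

A monotonic cellular automaton is an eroder if it wipes out every finite island of nonzero states. Eroders were characterized in the 1970s for two states and for one dimension. For the smallest remaining case, three states in the plane, even decidability has been open. We give an explicit criterion for this case and show that it is decidable. We further prove that such an eroder removes islands of radius $R$ in time $O(R)$, in time $\Theta(R^2)$, or in time between $2^{\Omega(R)}$ and $2^{O(R\log R)}$, and that exponential time occurs. Finally, we characterize erosion in linear time for any number of states and any dimension.

## 1. Introduction

Monotonic cellular automata are a basic model of error correction by local rules. Each lattice site holds a level from $\{0,\dots,m\}$, and raising levels never lowers the result of an update. The first question about such a rule is whether it is an *eroder*, that is, whether it removes every finite perturbation of the all-zero configuration. Erosion is a prerequisite for stability under noise [6, 13].

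Toom [12] characterized eroders with two levels in every dimension and asked for a similar characterization with more levels. Gal'perin [7] found one in dimension one. In both cases islands vanish in linear time. De Menezes and Toom [10] showed that this fails for three levels in the plane, where an eroder may need quadratic time. Gács [5, Section 8] records that it is not known whether erosion is decidable for three-level automata in two dimensions.

The key result of this paper is that it is decidable. We use an idea of Bhave, Jha, Krishna, Schewe and Trivedi [2] from robust motion planning. There a scheduler picks modes and an environment picks a rate within each mode. They show that the scheduler reaches a target robustly if and only if she reaches it in every *instance*, where the rate of each mode is frozen. Her strategy assembles the solutions of the instances while keeping a bounded remainder.

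We read a cellular automaton backwards in time as a game of this kind and state our criterion in terms of its finitely many instances. The instances determine a polygon $V$ of velocities at which the top level can spread. The difficult case is when $V$ is a segment, so that the top level is confined to a strip. We show that an island then survives if each of the two boundaries of the strip can be maintained at some speed. The two speeds need not agree. The proof also determines the order of the erosion time.

**Example 1.** Give site $(x,y)$ level 2 if $(x-1,y)$ and $(x-2,y)$ both have level 2, or if $(x,y-1)$ and $(x,y+1)$ are both nonzero. Otherwise give it level 1 if $(x+1,y)$ and $(x+2,y)$ are both nonzero, and level 0 if not. An island loses its outer rows one after another while its inner rows grow longer. Our results show that this rule is an eroder with erosion time $2^{\Theta(R)}$.

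We also exhibit a non-eroder in which no island ever reproduces a translate of itself. A search for travelling islands therefore does not decide erosion.

For the history of the problem we refer to [5]. De Santana, Ramos and Toom [11] obtained partial criteria for three levels in the plane. Gács and Törmä [6] characterized the one-dimensional eroders that are stable under noise. Instances of multi-mode systems were used before [2] by Alur et al. [1]. Our Proposition 11 extends the instance principle of [2] to games with levels, and its proof is the known induction for memoryless opponents in multi-dimensional energy games [3, 4]. Proposition 7 is related to the half-space arguments of [9]. The two-speed criterion, its proof and the bounds on erosion time are, to our knowledge, new.

Section 2 defines the problem and states the main theorems, and Section 3 proves them. Section 4 applies them to two automata. Section 5 considers more levels and higher dimensions.

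## 2. Erosion Problem

We first fix notation and recall some standard facts.

### 2.1 Preliminaries

**Constants.** Throughout, $R\ge2$ is an integer. The positive constants $c,C$, and those hidden in $O(\cdot)$, depend only on the automaton and may change from line to line.

**Polytopes.** Every point of a polytope lies in the relative interior of exactly one face. If the polytope is the convex hull of a finite set $Y$, the point is a convex combination, with all coefficients positive, of the points of $Y$ in that face.

We use *Hoffman's bound* [8]. For polytopes $Q_1,\dots,Q_n$ with a common point, there is $c>0$ such that
$$\max_i \operatorname{dist}(y,Q_i)\ \ge\ c\operatorname{dist}\Big(y,\bigcap_i Q_i\Big)\quad\text{for all }y.$$
If they have no common point, the left side is bounded below by a positive constant.

**Semilinear sets.** A set of real vectors is *semilinear* if it is a Boolean combination of finitely many linear inequalities with rational coefficients. Such sets are effectively closed under projection, their emptiness is decidable, and a nonempty one contains a rational point.

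### 2.2 Monotonic Automata and Their Instances

A *configuration* is a map $\eta:\mathbb Z^d\to\{0,\dots,m\}$. It is an *island* if it is nonzero at finitely many sites. An *automaton* $f$ computes $f(\eta)(z)$ by a fixed rule from the values $\eta(z-u)$, where $u$ ranges over a finite set $N\subset\mathbb Z^d$. We assume that $f(0)=0$ and that $\eta\le\xi$ implies $f(\eta)\le f(\xi)$. The *truncation* $f_k$ is the automaton $\min(f,k)$ on levels $\{0,\dots,k\}$.

**Definition 1 (Erosion).** Let $\eta_0$ equal $m$ on $[-R,R]^d$ and $0$ elsewhere, and let $\eta_t=f^t(\eta_0)$. The *erosion time* $T(R)$ is the least $t$ with $\eta_t=0$, or $\infty$ if there is none. The automaton is an *eroder* if $T(R)<\infty$ for all $R$.

Every island lies below such a box, so this is the usual definition.

By monotonicity there are families $M_1\supseteq\dots\supseteq M_m$ of nonempty subsets of $N\times\{1,\dots,m\}$ such that
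$$f(\eta)(z)\ge k\iff\text{for some }\mu\in M_k,\ \ \eta(z-u)\ge j\text{ for all }(u,j)\in\mu .$$
They can be computed from the rule. We fix any such families and call their members *modes*.

A *cell* is a triple $(z,t,k)$ with $t\ge0$ and $k\ge1$. It is *alive* if $\eta_t(z)\ge k$. We consider the following game on cells. At $(z,t,k)$ with $t\ge1$, the *scheduler* selects a mode $\mu\in M_k$ and the *environment* answers with some $(u,j)\in\mu$. The play continues from $(z-u,t-1,j)$, and $u$ is the *weight* of the move. By induction on $t$, a cell is alive if and only if the scheduler can force the play to end in $[-R,R]^d$ at time $0$.

For an affine map $\varphi(y)=\ell(y)+\varphi_0$ we write $\varphi(z,t)=\ell(z)+t\varphi_0$. A move of weight $u$ decreases this quantity by $\varphi(u)$.

**Definition 2 (Instances).** An *instance* $\sigma$ fixes one answer $\sigma(\mu)\in\mu$ for every mode. Its graph $G_\sigma$ has vertices $1,\dots,m$. For each $\mu\in M_k$ with $\sigma(\mu)=(u,j)$, it has an edge $k\to j$ of weight $u$. Let $P_\sigma$ be the convex hull of the mean weights of the simple cycles reachable from $m$, and let
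$$V=V(f)=\bigcap_\sigma P_\sigma .$$

We use two facts repeatedly.

- Since $M_m\subseteq M_k$, every edge leaving $m$ has a copy leaving each level. A walk or strategy that starts at level $m$ can thus be started at any level.
- From an alive cell at time $t$, every $G_\sigma$ has a walk of length $t$ that visits only alive cells. We call it a *$\sigma$-trace*.

Now let $m=d=2$. The simple cycles are the loops and the *round trips* $2\to1\to2$. Let $L_k^\sigma$ be the convex hull of the weights of the loops at $k$, taken to be empty if $k$ is not reachable from $2$. Let $H_\sigma\subseteq P_\sigma$ consist of

- the points of $L_1^\sigma\cup L_2^\sigma$, and
- the convex combinations of cycle means that give a positive coefficient to some round trip.

The set $H_\sigma$ is semilinear. Clearing denominators shows that its rational points are exactly the means of the closed walks reachable from $2$.

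Suppose that $V$ is a segment, by which we always mean one of positive length. Choose a linear function $x$ that is not constant on $V$ and a nonconstant affine function $w$ that vanishes on $V$, both with integer coefficients. We use $(x,w)$ as coordinates, for velocities and for cells, so that $V=[a,b]\times\{0\}$. The line $w=0$ is the *axis*, and the integer $w(z,t)$ is the *height* of a cell.

**Definition 3 (Speeds).** A number $s\in[a,b]$ is *admissible* if every $H_\sigma$ contains points $(s',0)$ and $(s'',0)$ with $s'\le s\le s''$. An admissible $s$ is an *upper speed* if every $H_\sigma$ contains a point $(s,w)$ with $w\ge0$. It is a *lower speed* if every $H_\sigma$ contains a point $(s,w)$ with $w\le0$.

Our criterion is the following.

**Theorem 1.** *Let $m=d=2$. Then $f$ fails to be an eroder if and only if at least one of the following holds:*

- *(a) $f_1$ is not an eroder;*
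- *(b) some point belongs to $H_\sigma$ for every instance $\sigma$;*
- *(c) $V$ is a segment with an upper speed and a lower speed.*

Condition (a) is covered by Toom's criterion, which in our notation reads as follows.

**Theorem 2 ([12, 13]).** *An automaton with $m=1$ is an eroder if and only if $V=\emptyset$. In that case $T(R)=O(R)$.*

Our second result turns the criterion into a decision procedure and adds time bounds.

**Theorem 3 (Decidability and erosion time).** *For $m=d=2$ it is decidable whether $f$ is an eroder. If it is, then exactly one of the following cases holds, and one can compute which:*

1. *$V=\emptyset$ and $T(R)=O(R)$;*
2. *$V$ is a point and $T(R)=\Theta(R^2)$;*
3. *$V$ is a segment and $2^{\Omega(R)}\le T(R)\le2^{O(R\log R)}$.*

*In case 3, if $a$ and $b$ are admissible, then $T(R)=2^{\Theta(R)}$.*

## 3. Decidability and Erosion Time

This section proves Theorems 1 and 3. We assume $m=d=2$, except in statements marked as holding for all $m,d$.

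### 3.1 Proof of Theorem 1

Necessity is Lemma 6 and sufficiency is Lemma 10. We begin with two facts about instances.

**Proposition 4 (Confinement; all $m,d$).** *Let $(z,t,m)$ be alive. If $V=\emptyset$, then $t=O(R)$. Otherwise $\operatorname{dist}(z,tV)=O(R)$.*

*Proof.* We may assume $t\ge1$. Then $M_m\ne\emptyset$, so every $P_\sigma$ is nonempty. A $\sigma$-trace ends in the initial box, and it decomposes into simple cycles and fewer than $m$ further edges. Hence $\operatorname{dist}(z/t,P_\sigma)=O(R/t)$ for every $\sigma$. Now apply Hoffman's bound. ∎

**Proposition 5 (Faces).** *Let $v\in P_\sigma\setminus H_\sigma$. Then $G_\sigma$ has a round trip, $P_\sigma$ is two-dimensional, and $v$ lies in the relative interior of a side $F$ of $P_\sigma$. The endpoints of $F$ are weights of loops, and $F$ contains no mean of a round trip.*

*Proof.* Suppose there is no round trip. If level 1 is unreachable, then $P_\sigma=L_2^\sigma$. Otherwise there is no edge $1\to2$, hence no loop at 2, and $P_\sigma=L_1^\sigma$. Both contradict $v\notin H_\sigma$.

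Let $F$ be the face with $v$ in its relative interior. Then $v$ is a positive combination of all cycle means in $F$, so none of these is the mean of a round trip. Thus $F$ is a proper face and its vertices are weights of loops. As $v$ is not the weight of a loop, $F$ is not a point. ∎

In this situation $\theta$ denotes an affine function that is zero on $F$ and negative on $P_\sigma\setminus F$. Proposition 5 has two consequences.

- **(F1)** Every interior point of $P_\sigma$ belongs to $H_\sigma$.
- **(F2)** If $V$ is a segment, every $s\in(a,b)$ is admissible.

For (F2), suppose that $(s,0)\notin H_\sigma$. Then $\theta$ attains its maximum over $V$ at a relative interior point, so $V\subseteq F$. The endpoints of $F$ are therefore points of $H_\sigma$ on the axis, one on each side of $s$.

**Lemma 6.** *If none of (a), (b), (c) holds, then $V$ is empty, a point or a segment, and $T(R)$ satisfies the corresponding upper bound of Theorem 3.*

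Since (b) fails, (F1) shows that $V$ has no interior. Since (a) fails, it suffices to bound the last time $T'$ at which level 2 occurs. Indeed, after that time the configuration has radius $O(T'+R)$ and evolves under $f_1$, so $T(R)=O(T'+R)$ by Theorem 2.

Proposition 4 settles the case $V=\emptyset$. The other two cases use the next estimate. It expresses that a trace which changes level often must pay for its round trips, while one that seldom changes level drifts away.

**Proposition 7 (Toll).** *Let $v\in V\setminus H_\sigma$, with $F$ and $\theta$ as above. Let $\pi$ be an affine map, possibly vector-valued, that vanishes on $V$ and at no point of $F$ other than $v$. Then every alive cell $(z,t,2)$ satisfies*
$$\theta(z,t)\le CR-ct/R .$$

*Proof.* Cut a $\sigma$-trace at its level changes into $J$ runs of loops, of lengths $n_1,\dots,n_J\ge0$. Then $\sum_i(n_i+1)=t+1$.

Each end of a run is within one move of an alive cell that has level 2 or time 0. By Proposition 4, $\pi=O(R)$ at such cells. So the sum of $\pi(u)$ over any run is $O(R)$.

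The function $-\theta+\|\pi\|$ is nonnegative on $P_\sigma$ and vanishes there only at $v$. It is therefore at least some $c_1>0$ on the compact set $L_1^\sigma\cup L_2^\sigma$. Apply this to the mean of the $i$-th run. The sum of $-\theta(u)$ over that run is then at least $\max(0,\,c_1n_i-C_1R)$.

The $J-1$ level changes pair up into round trips, with at most one edge left over. Each round trip contributes at least some $c_2>0$ to the sum of $-\theta(u)$. The trace ends in the initial box, so
$$-\theta(z,t)\ \ge\ \sum_{i=1}^J\Big(\frac{c_2}{2}+\max(0,\,c_1n_i-C_1R)\Big)-O(R).$$
Each summand is at least $c(n_i+1)/R$. This follows from its first term if $c_1n_i\le2C_1R$, and from its second term otherwise. ∎

Suppose $V=\{v\}$. Since (b) fails, $v\notin H_\sigma$ for some $\sigma$. Proposition 7 applies with $\pi(y)=y-v$, while Proposition 4 gives $\theta(z,t)\ge-O(R)$. Hence $T'=O(R^2)$.

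Suppose now that $V$ is a segment. Since (c) fails, we may assume that there is no upper speed, replacing $w$ by $-w$ if necessary. Call $\sigma$ *draining* if $G_\sigma$ has a round trip, every loop has $w\le0$, and every round trip has total weight with $w<0$. A draining instance has a loop, because $P_\sigma$ meets the axis. Put
$$D(s)=\max_{\sigma\text{ draining}}\operatorname{dist}\big((s,0),\,L_1^\sigma\cup L_2^\sigma\big).$$

**Proposition 8 (Margin).** *Draining instances exist. There are $c,C_0>0$ such that every alive level-2 cell with first coordinate $x$ and time $t\ge C_0R^2$ satisfies $D(x/t)\ge c/R$. If $a$ and $b$ are admissible, then even $D(x/t)\ge c$.*

*Proof.* We first show that $D(s)>0$ for every admissible $s$. As $s$ is not an upper speed, some $H_\sigma$ contains no point $(s,w)$ with $w\ge0$. Apply Proposition 5 to $v=(s,0)$.

By admissibility, $P_\sigma$ contains points of the axis strictly on both sides of $v$. So $\theta$ is a nonzero multiple of $w$. If the multiple were negative, then $(s,\delta)$ would be interior to $P_\sigma$ for small $\delta>0$, and (F1) would put it in $H_\sigma$. Thus the multiple is positive and $\sigma$ is draining. Also $v\notin L_1^\sigma\cup L_2^\sigma$, so $D(s)>0$.

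By (F2), draining instances exist, and the set $Z$ of zeros of $D$ in $[a,b]$ consists only of inadmissible endpoints. For $s\in[a,b]$ we claim that
$$D(s)\ge c\,\min\big(1,\operatorname{dist}(s,Z)\big),\tag{1}$$
where the distance to the empty set is infinite. For each draining $\sigma$, choose whichever of $L_1^\sigma,L_2^\sigma$ is nearer to $(s,0)$. The intersection of the chosen polytopes with $V$ is contained in $Z\times\{0\}$. There are finitely many possible choices, so (1) follows from Hoffman's bound.

Next suppose that $b$ is inadmissible. By (F2) every $H_\sigma$ has a point of the axis to the left of $b$. Hence some $H_\sigma$ has no point $(s'',0)$ with $s''\ge b$. Apply Proposition 5 to $v=(b,0)$.

The endpoints of $F$ belong to $H_\sigma$, so $F$ does not lie on the axis. Therefore $\theta=\alpha(x-b)+\beta w$ with $\alpha\ne0$, and $(a,0)\in P_\sigma$ gives $\alpha>0$. Proposition 7 applies with $\pi=w$. As alive level-2 cells have height $O(R)$, it gives
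$$x/t\le b-c/R+O(R/t).$$
A symmetric bound holds if $a$ is inadmissible.

Finally, $x/t$ is within $O(R/t)$ of $[a,b]$ by Proposition 4, and $D$ is 1-Lipschitz. For large $C_0$, both claims now follow from (1). ∎

We next show that level 2 loses its top layer repeatedly. The *rank* of an alive cell $(z,t,2)$ with $t\ge1$ is the pair $(h,g)$, where $h$ is its height and
$$g=\max\{-w(u)\ :\ u\in N,\ (z-u,t-1,1)\text{ is alive}\}.$$
Thus $h+g$ is the greatest height of a nonzero site in its neighbourhood one step earlier. We order ranks lexicographically. By Proposition 4, only $O(R)$ ranks occur.

**Proposition 9 (Peeling).** *Let $t_1\ge C_0R^2$. Among the alive level-2 cells at times at least $t_1$, every cell of maximal rank has time at most $CRt_1$. If $a$ and $b$ are admissible, its time is at most $Ct_1$.*

*Proof.* Let such a cell have rank $(h,g)$, first coordinate $x$ and time $t\ge2t_1+2$. Let $\sigma$ be any draining instance. Let $w_\downarrow$ and $w_\uparrow$ be the greatest values of $w$ on its edges $2\to1$ and $1\to2$, respectively. Then $w_\downarrow+w_\uparrow<0$. Moves subtract their weights, so the height of a $\sigma$-trace does not decrease along loops.

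*Case $g<-w_\downarrow$.* Follow a $\sigma$-trace from the given cell down to time $t_1$. Suppose it is at level 2 and height $h$ at a time greater than $t_1$. An edge to level 1 would give the current cell a rank of at least $(h,-w_\downarrow)$, contrary to maximality. So the trace takes a loop, and by maximality its height remains $h$. By induction it uses only loops at level 2.

*Case $g\ge-w_\downarrow$.* Follow a $\sigma$-trace down to time $t_1$ from the neighbouring level-1 cell of height $h+g$ at time $t-1$. Its first edge to level 2 would reach height at least
$$h+g-w_\uparrow\ \ge\ h-w_\downarrow-w_\uparrow\ >\ h,$$
contrary to maximality. So it uses only loops at level 1.

In both cases we obtain a run of at least $t-t_1-1$ loops at a single level. It starts within one move of the given cell, where $h=O(R)$ and $x=O(t)$. It ends at an alive cell at time $t_1$, whose coordinates are $O(t_1)$ because influence spreads at bounded speed. Its mean weight is therefore $(x/t,0)+O(t_1/t)$, and this mean lies in $L_1^\sigma\cup L_2^\sigma$.

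Since $\sigma$ was an arbitrary draining instance, $D(x/t)=O(t_1/t)$. Comparing with Proposition 8 proves the claim. ∎

Start with $t_1=\lceil C_0R^2\rceil$. Each time $t_1$ is multiplied by a suitable factor $O(R)$, the maximal rank strictly decreases. After $O(R)$ such steps no alive level-2 cell remains, so $T'\le2^{O(R\log R)}$. If $a$ and $b$ are admissible, a constant factor suffices and $T'\le2^{O(R)}$. This proves Lemma 6.

**Lemma 10.** *If (a), (b) or (c) holds, then $f$ is not an eroder.*

The proof constructs strategies for the scheduler from solutions of the instances. For now we disregard the time counter and let plays continue forever.

**Proposition 11 (Instance principle; all $m,d$).** *For each instance $\sigma$, let $\gamma_\sigma$ be an infinite walk in $G_\sigma$ from level $m$. The scheduler has a strategy from level $m$ under which every finite stretch of consecutive moves is an interleaving of stretches of the walks $\gamma_\sigma$, at most one from each.*

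*Proof.* Regard modes as labels with sets of answers, and use induction on the total number of answers. If every mode has one answer, she follows the single given walk.

Otherwise split the answers of some mode $\mu$ into two nonempty parts. This gives two smaller games, whose instances partition the original instances. Let $\tau'$ and $\tau''$ be the strategies given by induction. If no play under $\tau''$ selects $\mu$, then $\tau''$ works in the original game. Otherwise fix a history of $\tau''$ at the end of which it selects $\mu$.

The scheduler keeps two virtual plays. The first follows $\tau'$, starts empty, and is initially active. The second follows $\tau''$, starts with the fixed history, and waits for an answer to $\mu$. She always selects the mode requested by the active play.

An answer to a mode other than $\mu$ is appended to the active play. When she selects $\mu$, both plays are waiting for an answer to $\mu$. The answer is appended to the play whose game contains it, and that play becomes active.

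The real level always equals the level of the active play, so all selections are legal. Every stretch of the real play interleaves one stretch of each virtual play, which completes the induction. ∎

Let $v$ be rational, let $\Gamma$ be a rational polyhedral cone, and suppose that every $H_\sigma$ meets $v+\Gamma$. Then every $G_\sigma$ has a reachable closed walk with mean in $v+\Gamma$. Let $\gamma_\sigma$ move to this closed walk and repeat it. A stretch of $\gamma_\sigma$ consists of complete repetitions and boundedly many further edges. As $\Gamma$ is closed under addition, Proposition 11 yields a strategy with the following property:

> **(S)** For every $n$, the total weight of the first $n$ moves is within a constant distance of $nv+\Gamma$.

We now prove Lemma 10. Under (a), the claim follows from $f\ge f_1$ on configurations with levels 0 and 1.

Under (b), choose a rational point $v\in\bigcap_\sigma H_\sigma$ and use (S) with $\Gamma=\{0\}$. From a lattice point nearest to $tv$ at time $t$, the play ends at a bounded distance from the origin. So for one fixed $R$ there are alive cells at all times.

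Under (c), the sets of upper and lower speeds are semilinear. Choose a rational upper speed $s_+$ and a rational lower speed $s_-$.

Suppose that $s_+=s_-=s$. If some $H_\sigma$ missed $(s,0)$, it would contain points strictly to the left of, to the right of, above and below $(s,0)$. This contradicts (F1), so (b) holds. We may therefore assume $s_+<s_-$, replacing $x$ by $-x$ if necessary.

For a cell put $p=x-s_+t$ and $q=x-s_-t$, so that $p-q=(s_--s_+)t$. Apply (S) with $v=(s_\pm,0)$ and with $\Gamma$ a coordinate half-line. We obtain four strategies, which guarantee the following changes $\Delta$ since they were started, for a common constant $K$.

| Strategy | Exists because | Guarantee |
|---|---|---|
| HoldUpper | $s_+$ is an upper speed | $\lvert\Delta p\rvert\le K$ and $\Delta w\le K$ |
| HoldLower | $s_-$ is a lower speed | $\lvert\Delta q\rvert\le K$ and $\Delta w\ge-K$ |
| Slow | $s_+$ is admissible | $\Delta p\ge-K$ and $\lvert\Delta w\rvert\le K$ |
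| Fast | $s_-$ is admissible | $\Delta q\le K$ and $\lvert\Delta w\rvert\le K$ |

Enlarge $K$ so that a single move changes each of $p,q,w$ by at most $K$, and so that at every time some cell has $p,w\in[-K,0]$. Fix an integer $t_0>K/(s_--s_+)$.

**Algorithm 1 (Survival strategy).** Start at a level-2 cell with $t>t_0$ and $p,w\in[-K,0]$. Repeat the following phases, starting each strategy afresh.

1. Play HoldUpper until $w\le0$.
2. Play Slow until $q\ge0$.
3. Play HoldLower until $w\ge0$.
4. Play Fast until $p\le0$.

Phases 1 and 3 may be empty. As soon as $t=t_0$, leave the loop and play arbitrarily.

**Proposition 12 (Safety).** *Algorithm 1 reaches time $t_0$, and until then $p\ge-3K$, $q\le3K$ and $|w|\le3K$.*

*Proof.* We show by induction that Phase 1 starts with $p\in[-K,0]$ and $w\in[-K,2K]$. Recall that $p-q>K$ while $t\ge t_0$.

- In Phase 1, $p\in[-2K,K]$, hence $q<0$, and $w\in[-K,3K]$. If the phase ends, then $w\in[-K,0]$.
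- In Phase 2, $p\ge-3K$, $q\le K$ and $w\in[-2K,K]$. If it ends, then $q\in[0,K]$.
- In Phase 3, $q\in[-K,2K]$, hence $p>0$, and $w\in[-3K,K]$. If it ends, then $w\in[0,K]$.
- In Phase 4, $q\le3K$, $p\ge-K$ and $w\in[-K,2K]$. If it ends, then $p\in[-K,0]$.

Phases 2 and 4 each contain at least one move, so time $t_0$ is reached. ∎

The position at time $t_0$, and hence at time 0, is bounded independently of the starting time. So for one fixed $R$ there are alive cells at all times $t>t_0$. This proves Lemma 10 and Theorem 1.

### 3.2 Proof of Theorem 3

There are finitely many instances. The sets $P_\sigma$, $H_\sigma$ and $V$, and the sets of admissible, upper and lower speeds, are effectively semilinear. By Theorems 1 and 2, erosion is therefore decidable, and the dimension of $V$ is computable. Lemma 6 gives the upper bounds. It remains to prove the two lower bounds.

**Proposition 13 (all $m,d$).** *If $V\ne\emptyset$, then $T(R)=\Omega(R^2)$.*

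*Proof.* Fix $v\in V$ and a large integer $L$. For each $\sigma$, write $v=\sum_i\lambda_iy_i$ as a convex combination of the means of reachable simple cycles, of lengths $\ell_i$. For each $i$ in turn, walk from level $m$ to the $i$-th cycle and traverse it $\lfloor\lambda_iL/\ell_i\rfloor$ times. These pieces can be concatenated, because a walk from level $m$ can be started at any level. The resulting round has length $L+O(1)$ and weight $Lv+O(1)$.

Let $\gamma_\sigma$ repeat this round. A stretch of length $n$ then has weight $nv+O(L+n/L)$. By Proposition 11 the scheduler can guarantee the same estimate in the game.

Take $L=\lceil\sqrt t\rceil$ and start at a lattice point nearest to $tv$ at time $t$. The play ends within $O(\sqrt t)$ of the origin, so the starting cell is alive whenever $R\ge C\sqrt t$. ∎

**Proposition 14.** *If $V$ is a segment, then $T(R)\ge2^{\Omega(R)}$.*

*Proof.* Choose rationals $s_+<s_-$ in $(a,b)$. They are admissible by (F2), so the strategies Slow and Fast exist. Run Algorithm 1 with Phases 2 and 4 only. The bounds on $p$ and $q$ in Proposition 12 remain valid.

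A phase that starts at time $t'$ must change $p$ or $q$ by at least $(s_--s_+)t'$. If it ends, it has therefore taken at least $(s_--s_+)t'/K$ moves. Hence a play from time $t$ has $O(\log t)$ phases, each of which changes $w$ by at most $K$. The play ends within $O(\log t)$ of the origin, so the starting cell is alive whenever $R\ge C\log t$. ∎

This completes the proof of Theorem 3.

## 4. Applications

We apply the criterion to obtain an eroder that needs exponential time, and a non-eroder without a travelling island. In both examples $x$ and $w$ are the usual coordinates.

### 4.1 Exponential Erosion

The automaton of Example 1 has $M_2=\{\mu_1,\mu_2\}$ and $M_1=\{\mu_1,\mu_2,\mu_3\}$, where
$$\begin{aligned}
\mu_1&=\{((1,0),2),\ ((2,0),2)\},\\
\mu_2&=\{((0,1),1),\ ((0,-1),1)\},\\
\mu_3&=\{((-1,0),1),\ ((-2,0),1)\}.
\end{aligned}$$
An instance chooses weights $(i,0)$, $(0,\varepsilon)$ and $(-j,0)$, with $i,j\in\{1,2\}$ and $\varepsilon=\pm1$. Then $P_\sigma$ is the triangle on these three points. So $V=[-1,1]\times\{0\}$.

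The set $H_\sigma$ meets the axis exactly in $(i,0)$ and $(-j,0)$, so both endpoints of $V$ are admissible. For $\varepsilon=-1$ these are the only points of $H_\sigma$ with $w\ge0$. Comparing $i=j=1$ with $i=j=2$ shows that there is no upper speed and that (b) fails.

The truncation $f_1$ has the modes $\mu_2$ and $\mu_3$. Two of its instances give the segments from $(0,1)$ to $(-1,0)$ and from $(0,-1)$ to $(-2,0)$. These are disjoint, so $f_1$ is an eroder. By Theorems 1 and 3, $f$ is an eroder with $T(R)=2^{\Theta(R)}$.

### 4.2 Survival Without a Travelling Island

For $\varepsilon=\pm1$ put
$$\mu_\varepsilon=\{((\varepsilon,0),2),\ ((\varepsilon,\varepsilon),1)\},\qquad
\nu_\varepsilon=\{((2\varepsilon,0),1),\ ((\varepsilon,-\varepsilon),2)\}.$$
Let $M_2=\{\mu_1,\mu_{-1}\}$ and $M_1=M_2\cup\{\nu_1,\nu_{-1}\}$. Every mode requires a site of level 2, so $f_1=0$ and (a) fails.

For $t\ge1$, let $\xi_t$ be supported on $|x|\le t$, $|y|\le1$. Give it level 2 on row 0, on the three leftmost sites of row $-1$, and on the three rightmost sites of row 1. Give it level 1 on the rest of its support. Then $f(\xi_{t-1})\ge\xi_t$ for $t\ge2$, as follows.

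- Row 0 is produced by $\mu_1$ for $x\ge-t+2$, and by $\mu_{-1}$ otherwise.
- The three leftmost sites of row $-1$ are produced by $\mu_{-1}$, and the remaining sites of that row by $\nu_1$.
- Row 1 is symmetric to row $-1$.

So $f$ is not an eroder.

Consider the instance that answers $\mu_1,\nu_1$ with their level-1 elements and $\mu_{-1},\nu_{-1}$ with their level-2 elements. Its set $H_\sigma$ lies in $w\ge0$ and meets the axis only at $x=-1$ and $x=2$. For the mirror instance, $H_\sigma$ lies in $w\le0$ and meets the axis only at $x=1$ and $x=-2$. Hence (b) fails too, and condition (c) cannot be omitted from Theorem 1.

Moreover, no nonzero island $\xi$ has an iterate $f^n(\xi)$, $n\ge1$, that dominates a translate of $\xi$. Suppose one did, with translation vector $nv$. Then $\xi$ has a site of level 2. Starting from that site, trace back $n$ steps at a time in $G_\sigma$ until a site of $\xi$ and a level repeat. This gives a reachable closed walk of mean $v$ in every instance, which would imply (b).

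## 5. Generalized Models

Propositions 4, 11 and 13 hold for any number of levels and any dimension. They yield a general criterion for linear erosion time.

**Theorem 15.** *For all $m$ and $d$, we have $T(R)=O(R)$ if and only if $V(f_k)=\emptyset$ for every $1\le k\le m$. This condition is decidable. If it fails, then $T(R)=\Omega(R^2)$, where $T(R)$ may be infinite.*

*Proof.* Suppose all these sets are empty. By Proposition 4, level $m$ is absent from some time $O(R)$ onwards. The configuration then has radius $O(R)$ and evolves under $f_{m-1}$. Induction on $m$ gives $T(R)=O(R)$.

If $V(f_k)\ne\emptyset$, apply Proposition 13 to $f_k$ and use $f\ge f_k$ on configurations with levels at most $k$. Finally, each $V(f_k)$ is a computable rational polytope, so its emptiness is decidable. ∎

The full criterion of Theorem 1 is specific to three levels in the plane. Proposition 9 uses that there are only two nonzero levels, and Algorithm 1 uses that a play moving across $V$ must meet the speed it is aiming for. We do not decide erosion for more levels or in higher dimensions. We also leave open whether the factor $\log R$ in Theorem 3 is needed.
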